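\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Gw}{\Omega}
\newcommand{\bdw}{\partial\Omega}
\newcommand{\CG}{\mathcal G}
\newcommand{\CU}{\mathcal U}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\hh}{\mathbf h}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Remark}{\medskip\noindent\textit{Remark.} }

\begin{document}
\title[Boundary trace of sign-changing solutions]{Boundary trace of sign-changing solutions\\ of semilinear elliptic equations\\ with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all solutions, of any sign, of (E) $-\Delta u+|u|^{q-1}u=0$ in a bounded Lipschitz domain $\Gw\subset\R^N$, for every $N\ge2$ and $q>1$. We construct a renormalized Green operator $\CG$ such that $u\mapsto u+\CG[|u|^{q-1}u]$ is a one-to-one map from the solutions of (E) into the harmonic functions. Its image lies between two balls of the space of harmonic functions of growth $\dist(x,\bdw)^{-2/(q-1)}$. The injectivity statement holds in every bounded open set. When $\Gw$ is smooth and $q\ge4$, every solution has a boundary trace in the Besov space $B^{-2/(q-1)}_{\infty,\infty}(\bdw)$, given by an explicit formula, and solutions with ordered traces are ordered.
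\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gw$ be a bounded Lipschitz domain in $\R^N$, $N\ge2$, and let $\delta(x)=\dist(x,\bdw)$. Let $\rho$ be the first Dirichlet eigenfunction of $-\Delta$ in $\Gw$, with maximum $1$, and $\lambda$ the first eigenvalue. For $q>1$ we consider the equation
\begin{equation}\label{E}
-\Delta u+f(u)=0\quad\text{in }\Gw,\qquad f(u)=|u|^{q-1}u,
\end{equation}
and we denote by $\CU(\Gw)$ the set of all its solutions $u\in C^2(\Gw)$. The aim of trace theory is to describe $\CU(\Gw)$ by linear objects attached to the boundary. This involves three questions.

\medskip
\noindent(i) Can such an object be attached to every solution?

\noindent(ii) Does it determine the solution?

\noindent(iii) Which objects occur?
\medskip

Let $\mathbb G$ be the Green operator of $\Gw$, and $\mathbb K$ the Martin operator normalized at a point $x_0$. A solution $u$ has the finite signed measure $\mu$ as its \emph{boundary trace} if $f(u)\in L^1_\rho(\Gw)$ and
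\begin{equation}\label{moderate}
u+\mathbb G[f(u)]=\mathbb K[\mu].
\end{equation}
Such solutions are called \emph{moderate}. They are determined by the harmonic function on the right of \eqref{moderate}; see \cite{DK,MV2,MV3}. The measures that occur were characterized by capacities in smooth domains (see \cite{MV2} and its references), in polyhedra by Marcus and V\'eron \cite{MV4}, and in Lipschitz domains by Ancona and Marcus \cite{AM}.

In general $\mathbb G[f(u)]$ diverges. For \emph{positive} solutions in smooth domains the three questions have nevertheless been answered. The subcritical case is due to Le Gall \cite{LG} and to Marcus and V\'eron \cite{MV1}. The supercritical case is due to Mselati \cite{Ms} for $q=2$, Dynkin \cite{Dy} for $q\le2$, and Marcus \cite{Ma} for every $q$. These results rest on positivity: the trace is a measure which may take the value $+\infty$, and the solution is an increasing limit of moderate ones.

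Much less is known about solutions that change sign. The literature that we know treats moderate solutions (see \cite{MV2} and, for a recent extension, \cite{Ma2}) and isolated singularities \cite{Ve,CMV}. A general solution may oscillate between values tending to $+\infty$ and to $-\infty$ near every boundary point, and then no measure can serve as its trace.

In this paper we answer (i) and (ii) for all solutions, and (iii) up to a multiplicative constant. Put
\[
\alpha=\frac2{q-1},\qquad \|v\|_\beta=\sup_\Gw\delta^\beta|v|,\qquad
\CH_\alpha=\{h\text{ harmonic in }\Gw:\ \|h\|_\alpha<\infty\}.
\]
By the Keller--Osserman estimate \cite{Ke,Os}, there exists $\Lambda=\Lambda(N,q)$ such that, in every bounded open set,
\begin{equation}\label{KO}
\|u\|_\alpha\le\Lambda\qquad\forall u\in\CU(\Gw).
\end{equation}
Hence $\CU(\Gw)$ is compact for locally uniform convergence. We shall use the truncated nonlinearity
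\begin{equation}\label{trunc}
\tilde f(v)=f\big(\max\{-\Lambda\delta^{-\alpha},\min\{v,\Lambda\delta^{-\alpha}\}\}\big).
\end{equation}
The main results are the following.

\medskip
\noindent{\bf A.} {\em Classification of solutions in Lipschitz domains.}

\smallskip
Once the Green operator is suitably renormalized, the correspondence \eqref{moderate} extends to every solution.

\begin{theorem}\label{A}
Let $\Gw$ be a bounded Lipschitz domain and $q>1$. There exist a linear integral operator $\CG$ and positive constants $c,C,m$ such that
\[
-\Delta\CG[F]=F,\qquad \|\CG[F]\|_\alpha\le C\|F\|_{\alpha+2}
\]
whenever $\|F\|_{\alpha+2}<\infty$, and such that the map
\[
\hh:\CU(\Gw)\to\CH_\alpha,\qquad \hh(u)=u+\CG[f(u)],
\]
has the following properties.

\smallskip
\noindent{\rm(a)} It is one-to-one. It is a homeomorphism onto its image for locally uniform convergence, and it is bi-Lipschitz for the norm of $L^2(\Gw;\delta^mdx)$.

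\smallskip
\noindent{\rm(b)} $\{h\in\CH_\alpha:\|h\|_\alpha\le c\}\subset\hh(\CU(\Gw))\subset\{h\in\CH_\alpha:\|h\|_\alpha\le C\}$.

\smallskip
\noindent{\rm(c)} For every $h\in\CH_\alpha$ the sequence $v_0=0$, $v_{j+1}=h-\CG[\tilde f(v_j)]$ converges in $L^2(\Gw;\delta^mdx)$ to a function $v_h$. The function $h$ belongs to $\hh(\CU(\Gw))$ if and only if $\|v_h\|_\alpha\le\Lambda$, and in that case $\hh(v_h)=h$.

\smallskip
\noindent{\rm(d)} If $u$ is moderate with boundary trace $\mu$, then $\hh(u)=\mathbb K[\mu+g\omega]$, where $\omega$ is the harmonic measure at $x_0$ and $g\in L^1(\omega)$.
\end{theorem}

The theorem does not distinguish between subcritical and supercritical exponents. In particular it applies to the polyhedra of \cite{MV4}, whatever the critical values of their edges. If $\Gw$ is smooth, $\CH_\alpha$ is the space of Poisson integrals of distributions in $B^{-\alpha}_{\infty,\infty}(\bdw)$, so that $\hh(u)$ is given by a distribution on the boundary.

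The proof shows that $\|u-\hh(u)\|_\alpha\le C\|\hh(u)\|_\alpha^q$ when $\|\hh(u)\|_\alpha\le c$. For example, in the unit disc take $h=\varepsilon\sum_j M^{\alpha j}\operatorname{Re}z^{M^j}$, with $M$ a large integer and $\varepsilon$ small. On the circle $\delta=M^{-j}$ the $j$-th term dominates. The corresponding solution therefore takes values of order $\delta^{-\alpha}$, with both signs, near every boundary point.

\medskip
\noindent{\bf B.} {\em Arbitrary open sets.}

\smallskip
Statement (b) cannot hold without some assumption on $\bdw$, because parts of the boundary may be removable. The uniqueness statement needs no assumption.

\begin{theorem}\label{B}
Let $\Gw\subset\R^N$ be any bounded open set and $q>1$. There exist a linear operator $\CG$ with $-\Delta\CG[F]=F$, and a weight $W$ lying between constant multiples of two powers of $\delta$, such that $\hh(u)=u+\CG[f(u)]$ is harmonic for every $u\in\CU(\Gw)$ and
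\[
\tfrac12\|u_1-u_2\|_{L^2(W)}\le\|\hh(u_1)-\hh(u_2)\|_{L^2(W)}\le\tfrac32\|u_1-u_2\|_{L^2(W)}<\infty .
\]
Statement {\rm(c)} of Theorem~\ref{A} holds, with convergence in $L^2(W)$, for every harmonic $h\in L^2(W)$.
\end{theorem}

\noindent{\bf C.} {\em A trace which satisfies the comparison principle.}

\smallskip
Let $\Gw$ be of class $C^\infty$. In a collar $\{\delta<t_1\}$ we use the coordinates $x=(\sigma,t)$, where $\sigma$ is the nearest boundary point and $t=\delta(x)$; the collar may be as thin as we like. Fix a smooth function $\chi$ supported in the collar, with $0\le\chi\le1$ and $\chi=1$ for $t\le t_1/2$. For a function $\psi$ on $\bdw$ put $\tilde\psi(x)=\chi(x)\psi(\sigma)$. For $u\in L^1(\Gw)$ we define a distribution $\Tr u$ on $\bdw$ by
\begin{equation}\label{Tr}
\langle\Tr u,\,|\nabla\rho|\,\psi\rangle=-\int_\Gw u\,\Delta(\rho\tilde\psi)\,dx\qquad\forall\psi\in C^\infty(\bdw).
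\end{equation}
If $q>3$, every solution is integrable by \eqref{KO}. Green's formula in $\{\delta>t\}$ then gives, in the sense of distributions,
\[
\Tr u=\lim_{t\to0}\Big((u-t\partial_tu)(\sigma,t)-\frac1{|\nabla\rho(\sigma)|}\int_t^{t_1}\big(\chi\rho f(u)J\big)(\sigma,t')\,dt'\Big),
\]
where $dx=J\,d\sigma\,dt$. Thus $\Tr u$ is the boundary value of $u$ minus the absorption accumulated along the normal. In general neither term has a limit by itself.

\begin{theorem}\label{C}
Let $\Gw$ be a bounded $C^\infty$ domain and $q\ge4$.

\smallskip
\noindent{\rm(a)} If $u_1,u_2\in\CU(\Gw)$ and $\Tr u_1\le\Tr u_2$, then $u_1\le u_2$. In particular, every solution is determined by its trace.

\smallskip
\noindent{\rm(b)} The set $\Tr\,\CU(\Gw)$ is bounded in $B^{-\alpha}_{\infty,\infty}(\bdw)$ and contains a ball of this space centered at $0$.

\smallskip
\noindent{\rm(c)} If $u$ is moderate, $\Tr u$ differs from its boundary measure by a function in $L^1(\bdw)$.
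\end{theorem}

The results have limitations. The invariants $\hh(u)$ and $\Tr u$ depend on auxiliary choices, and they do not coincide with the classical trace on moderate solutions. This last feature is unavoidable for an invariant which is continuous on $\CU(\Gw)$, since the solutions with constant boundary value $k$ converge as $k\to\infty$. Apart from the criterion in Theorem~\ref{A}(c), we identify the admissible data only up to a constant factor. We do not know whether a comparison principle holds for $q<4$ or in non-smooth domains.

We conclude with the origin of the methods. The kernel of Section~2.1 and its weighted estimate are classical in the theory of unique continuation; see Amrein, Berthier and Georgescu \cite{ABG} and Sawyer \cite{Sa}. The point here is to average such kernels over poles outside $\Gw$, in a way that keeps the small $L^2$ norm and also yields pointwise bounds. Truncating the nonlinearity and then using a spectral gap is the usual construction of inertial manifolds \cite{FST}. A local parametrization of the solutions near a given bounded solution appears in \cite{JNS}. Theorem~\ref{A}(b) has the same form as the theorems of Nehari \cite{Ne} and Ahlfors and Weill \cite{AW} on the Bers embedding. Theorem~\ref{C} is proved by duality. Its key estimate uses doubling of variables \cite{IL}, an analytic form of coupling by reflection \cite{LR}.

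\section{A renormalized Green operator}

In this section $n\ge6$ is an integer, to be chosen large, and
\[
s=2n+N-5 .
\]
The fundamental solution of $-\Delta$ is denoted by $\Gamma$.

\subsection{The kernel with one pole}

For $z\in\R^N$ and $x\ne z$, let $\Gamma_z(x,y)$ be $\Gamma(x-y)$ minus the Taylor polynomial of degree $n-1$ of the function $y\mapsto\Gamma(x-y)$ at $y=z$. This polynomial is harmonic in $x$ for $x\neq z$. We write $\Gamma_z[F](x)=\int\Gamma_z(x,y)F(y)\,dy$.

\begin{lemma}\label{pole}
{\rm(i)} Put $a=|x-z|$ and $b=|y-z|$. Then
\[
|\Gamma_z(x,y)|\le C(N,n)\Big(b^na^{2-N-n}+b\,|x-y|^{1-N}\mathbf 1_{\{2|x-y|\le b\}}\Big).
\]
{\rm(ii)} If $F$ is bounded and has compact support in $\R^N\setminus\{z\}$, then
\[
\int_{\R^N}\Gamma_z[F]^2\,|x-z|^s\,dx\le\frac{16}{n^2}\int_{\R^N}F^2\,|y-z|^{s+4}\,dy .
\]
\end{lemma}

\begin{proof}
We may take $z=0$. The kernel $\Gamma_0$ is homogeneous of degree $2-N$ in $(x,y)$, also when $N=2$. So in (i) we may assume $b=1$. For $a\ge2$ the estimate is Taylor's formula. For $a\le2$ the Taylor polynomial is $O(a^{2-N-n})$. The term $\Gamma(x-y)$ is then bounded if $|x-y|\ge1/2$, and is $O(|x-y|^{1-N})$ otherwise.

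To prove (ii), expand $F$ in spherical harmonics. On the components of degree $k$, convolution with $\Gamma$ acts by the kernel
\[
\frac{\min(r,r')^k\max(r,r')^{2-N-k}}{2k+N-2}
\]
with respect to $(r')^{N-1}dr'$. The Taylor term of degree $k$ acts only on these components, by the kernel $(r')^kr^{2-N-k}/(2k+N-2)$. If $N=2$ and $k=0$, the two kernels are $-\log\max(r,r')$ and $-\log r$. Hence $\Gamma_0$ acts by a kernel $m_k(r,r')$ which is homogeneous of degree $2-N$. It is positive if $k\ge n$. If $k<n$, it vanishes for $r'<r$ and is negative for $r'>r$.

Put $\gamma=(s+N)/2=n+N-\frac52$. In all cases, direct integration gives
\[
\int_0^\infty|m_k(1,r')|\,(r')^{N-3-\gamma}\,dr'=\frac1{(k+\gamma)\,|k-n+\frac12|}\le\frac4n .
\]
In the variable $\log r$, the map $r^{\gamma+2}F\mapsto r^\gamma\Gamma_0[F]$ is, on the components of degree $k$, convolution with a function whose $L^1$ norm is this integral. Young's inequality in $L^2(dr/r)$ and orthogonality imply (ii).
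\end{proof}

\subsection{Superposition of poles}

Let $\Gw$ be a bounded open set and $\nu\neq0$ a positive measure on $\R^N\setminus\Gw$. For $x\in\Gw$ put
\[
I_p(x)=\int|x-z|^{-p}\,d\nu(z),
\]
and assume that $I_s$ is finite. Then $I_s$ and $I_{s+4}$ are positive and continuous in $\Gw$. For $F$ bounded with compact support in $\Gw$, we define
\begin{equation}\label{defG}
\CG[F](x)=\int\Gamma_z\big[\Theta(\cdot,z)F\big](x)\,d\nu(z),\qquad
\Theta(y,z)=\frac{|y-z|^{-s-4}}{I_{s+4}(y)} .
\end{equation}
Note that $\int\Theta(y,z)\,d\nu(z)=1$. Let $X=L^2(\Gw;dx/I_s)$.

\begin{proposition}\label{L2}
Assume that, for some constant $A$,
\begin{equation}\label{ratio}
I_s\le A\,\delta^4I_{s+4}\quad\text{in }\Gw .
\end{equation}
Then $\CG$ extends by continuity to all $F$ such that $\delta^2F\in X$, and
\begin{equation}\label{small}
-\Delta\CG[F]=F\quad\text{in }\Gw,\qquad \|\CG[F]\|_X\le\frac{4\sqrt A}{n}\,\|\delta^2F\|_X .
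\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be bounded with compact support, and put $v_z=\Gamma_z[\Theta(\cdot,z)F]$. By the Cauchy--Schwarz inequality,
\[
\Big(\int|v_z(x)|\,d\nu(z)\Big)^2\le I_s(x)\int v_z(x)^2\,|x-z|^s\,d\nu(z).
\]
Divide by $I_s(x)$, integrate over $\Gw$ and apply Lemma~\ref{pole}(ii). This gives
\[
\Big\|\int|v_z|\,d\nu\Big\|_X^2\le\frac{16}{n^2}\int_\Gw F(y)^2\int\Theta(y,z)^2|y-z|^{s+4}\,d\nu(z)\,dy
=\frac{16}{n^2}\int_\Gw\frac{F^2}{I_{s+4}}\,dy .
\]
The estimate in \eqref{small} follows from \eqref{ratio}. Since $-\Delta v_z=\Theta(\cdot,z)F$ in $\Gw$, Fubini's theorem gives $-\Delta\CG[F]=F$ in the sense of distributions. Both statements extend by density.
\end{proof}

It remains to choose $\nu$ so that $A$ does not depend on $n$. We say that $\Gw$ satisfies the \emph{exterior corkscrew condition} if there exists $\kappa\in(0,1)$ such that, for every $\xi\in\bdw$ and $0<r\le\operatorname{diam}\Gw$, the set $B_r(\xi)\setminus\Gw$ contains a ball of radius $\kappa r$. Lipschitz domains satisfy this condition.

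For general open sets we use the theorem of Vol'berg and Konyagin \cite{VK}: every nonempty compact set $K\subset\R^N$ carries a probability measure $\nu$ such that, for some constant $D$, we have $\nu(B_{2r}(\xi))\le D\,\nu(B_r(\xi))$ for all $\xi\in K$ and $r>0$.

\begin{lemma}\label{choice}
In each of the following cases, \eqref{ratio} holds for all large $n$, with $A$ independent of $n$.

\smallskip
\noindent{\rm(i)} $\Gw$ satisfies the exterior corkscrew condition and $d\nu=d(z)^ndz$, where $d(z)=\dist(z,\Gw)$. In this case $I_s\approx\delta^{5-n}$ and $I_{s+4}\approx\delta^{1-n}$.

\smallskip
\noindent{\rm(ii)} $\Gw$ is any bounded open set and $\nu$ is a doubling probability measure on $\bdw$, as above. In this case $c\,\delta^{\log_2D-s}\le I_s\le\delta^{-s}$.

\smallskip
\noindent The constants in the last assertions of {\rm(i)} and {\rm(ii)} may depend on $n$.
\end{lemma}

\begin{proof}
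Fix $x\in\Gw$, write $\delta=\delta(x)$, and let $\xi$ be a nearest boundary point. Split $I_s(x)$ into the integrals $I'$ over $\{|x-z|\le L\delta\}$ and $I''$ over $\{|x-z|>L\delta\}$. If $I''\le I'$, then $I_s\le2(L\delta)^4I_{s+4}$. So it suffices to obtain $I''\le I'$ with $L$ independent of $n$.

(i) Take $L=16/\kappa$. There is a ball of radius $\kappa\delta/2$ on which $d(z)\ge\kappa\delta/2$ and $|x-z|\le2\delta$. Hence
\[
I'\ge|B_1|\,(\kappa\delta/2)^{n+N}(2\delta)^{-s}=c(N,\kappa)\,(\kappa/8)^n\,\delta^{5-n}.
\]
Since $d(z)\le|x-z|$, we have $I''\le C(N)(L\delta)^{5-n}$. Therefore $I''\le C(N,\kappa)2^{-n}I'$. The same two computations, and the fact that $|x-z|\ge\delta$ on the support of $\nu$, give the estimates for $I_s$ and $I_{s+4}$.

(ii) Take $L=4$. We have $I'\ge(2\delta)^{-s}\nu(B_\delta(\xi))$. The shell $2^j\delta<|x-z|\le2^{j+1}\delta$ lies in $B_{2^{j+2}\delta}(\xi)$, so
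\[
I''\le\sum_{j\ge2}(2^j\delta)^{-s}D^{j+2}\,\nu(B_\delta(\xi))\le I'
\]
for large $s$. Finally, the doubling property gives $\nu(B_\delta(\xi))\ge c\,\delta^{\log_2D}$.
\end{proof}

\subsection{Pointwise estimates}

In case (i) of Lemma~\ref{choice}, the factor $d(z)^n$ compensates for the singularity of $\Gamma_z$ at its pole. Put
\[
\CG(x,y)=\int\Gamma_z(x,y)\,\Theta(y,z)\,d(z)^n\,dz .
\]

\begin{proposition}\label{point}
Assume that $\Gw$ satisfies the exterior corkscrew condition. For $x\in\overline\Gw$ and $y\in\Gw$, with $\ell=\max\{|x-y|,\delta(y)\}$,
\begin{equation}\label{kernel}
|\CG(x,y)|\le C\,\delta(y)^{n-1}\,|x-y|^{1-N}\,\ell^{2-n}.
\end{equation}
If $n\ge2\alpha+5$ and $\|F\|_{\alpha+2}<\infty$, then $\CG[F]=\int_\Gw\CG(\cdot,y)F(y)\,dy$ and
\begin{equation}\label{growth}
\|\CG[F]\|_\alpha\le C_0\,\|F\|_{\alpha+2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $a=|x-z|$ and $b=|y-z|$, where $z\notin\Gw$. Then
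\[
d(z)\le\min(a,b),\qquad \max(a,b)\ge\ell/2,\qquad \Theta(y,z)\le C\delta(y)^{n-1}b^{1-2n-N}.
\]
We insert the bound of Lemma~\ref{pole}(i) and omit the factor $\delta(y)^{n-1}$. The first term contributes at most
\[
\int_{b\le a}b^{1-N}\max(b,\ell/2)^{2-N-n}\,dz+\int_{a\le b}a^{2-N}\max(a,\ell/2)^{1-N-n}\,dz\le C\ell^{3-N-n}.
\]
The second term is present only when $b\ge\ell$. It contributes at most
\[
|x-y|^{1-N}\int_{b\ge\ell}b^{2-n-N}\,dz\le C|x-y|^{1-N}\ell^{2-n}.
\]
This proves \eqref{kernel}.

We have $\delta(y)\le\ell$, $n\ge\alpha+3$ and $\delta(x)\le\delta(y)+|x-y|\le2\ell$. Therefore
\[
\int_\Gw|\CG(x,y)|\,\delta(y)^{-\alpha-2}dy\le C\int_{\R^N}\frac{|x-y|^{1-N}\,dy}{\max\{|x-y|,\delta(x)/2\}^{1+\alpha}}\le C\delta(x)^{-\alpha}.
\]
For $F$ with compact support, the integral operator coincides with \eqref{defG} by Fubini's theorem. Since $\delta^{-\alpha}\in X$, the general case follows by dominated convergence.
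\end{proof}

\section{The classification of solutions}

\subsection{The correspondence with harmonic functions}

We prove Theorem~\ref{B} and statements (a)--(c) of Theorem~\ref{A} together. For Theorem~\ref{A} take $\nu$ as in Lemma~\ref{choice}(i); only the exterior corkscrew condition is used at this stage. For Theorem~\ref{B} take $\nu$ as in Lemma~\ref{choice}(ii).

Since $A$ and $\Lambda$ do not depend on $n$, we can fix $n\ge2\alpha+5$ so large that
\begin{equation}\label{n}
\delta^{-\alpha}\in X\qquad\text{and}\qquad\frac{4\sqrt A}{n}\,q\Lambda^{q-1}\le\frac12 .
\end{equation}
Put $W=1/I_s$. In case (i) we have $W\approx\delta^m$ with $m=n-5$.

The truncation \eqref{trunc} satisfies $\tilde f(0)=0$ and
\[
\delta^2|\tilde f(v_1)-\tilde f(v_2)|\le q\Lambda^{q-1}|v_1-v_2| .
\]
By Proposition~\ref{L2} and \eqref{n}, the map $v\mapsto\CG[\tilde f(v)]$ is Lipschitz on $X$ with constant $1/2$. Consequently, for every $h\in X$ the equation
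\begin{equation}\label{fixed}
v+\CG[\tilde f(v)]=h
\end{equation}
has a unique solution $v_h\in X$. It is the limit of the iteration in Theorem~\ref{A}(c), and
\begin{equation}\label{bilip}
\tfrac12\|v_{h_1}-v_{h_2}\|_X\le\|h_1-h_2\|_X\le\tfrac32\|v_{h_1}-v_{h_2}\|_X .
\end{equation}

Let $u\in\CU(\Gw)$. By \eqref{KO} and \eqref{n}, $u\in X$ and $\tilde f(u)=f(u)$. By \eqref{small} the function $h=\hh(u)$ is harmonic. Moreover $u=v_h$, by uniqueness in \eqref{fixed}. Thus $\hh$ is one-to-one, and it is bi-Lipschitz by \eqref{bilip}.

Conversely, let $h\in X$ be harmonic. Then $\Delta v_h=\tilde f(v_h)$. If $\|v_h\|_\alpha\le\Lambda$, this equation is \eqref{E}. By elliptic regularity $v_h\in\CU(\Gw)$, and $\hh(v_h)=h$. This proves (c) and completes the proof of Theorem~\ref{B}.

If $u_j\to u$ locally uniformly in $\CU(\Gw)$, then $u_j\to u$ in $X$ by dominated convergence. Hence $\hh(u_j)\to\hh(u)$ in $X$, and also locally uniformly, since these functions are harmonic. As $\CU(\Gw)$ is compact, $\hh$ is a homeomorphism onto its image. This proves (a).

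We turn to (b). Since $\alpha q=\alpha+2$, we have $\|f(v)\|_{\alpha+2}=\|v\|_\alpha^q$. By \eqref{growth},
\[
\|\hh(u)\|_\alpha\le\Lambda+C_0\Lambda^q\qquad\forall u\in\CU(\Gw).
\]
Choose $c>0$ such that $2c\le\Lambda$ and $C_0(2c)^q\le c$, and let $\|h\|_\alpha\le c$. If $\|v_j\|_\alpha\le2\|h\|_\alpha$, then
\[
\|v_{j+1}-h\|_\alpha\le C_0(2\|h\|_\alpha)^q\le\|h\|_\alpha .
\]
By induction, $\|v_h\|_\alpha\le2\|h\|_\alpha\le\Lambda$ and $\|v_h-h\|_\alpha\le C_0(2\|h\|_\alpha)^q$. By (c), $h$ belongs to the image of $\hh$. \qed

\Remark The equation entered this proof only through \eqref{KO} and the Lipschitz bound for $\tilde f$. The same results therefore hold for solutions of \eqref{E} with values in $\mathbb C$ or $\R^k$. In that case $|u|$ is a subsolution, which gives \eqref{KO}, and one truncates by projecting onto the ball of radius $\Lambda\delta^{-\alpha}$.

\subsection{Moderate solutions}

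We now prove Theorem~\ref{A}(d), increasing $n$ if necessary. Let $G$ be the Green function of $\Gw$. We use two properties of harmonic measure in a Lipschitz domain \cite{JK}. First, $\omega$ is doubling. Secondly, if $y$ is close to $\bdw$ and $\xi_y$ is a nearest boundary point, then
\[
\omega(B_{\delta(y)}(\xi_y))\le C\delta(y)^{N-2}G(x_0,y).
\]
By the maximum principle, $G(x_0,y)\le C\rho(y)$ near $\bdw$. Split $\bdw$ into dyadic shells around $y$ and apply \eqref{kernel}. If $n$ is large compared with the doubling constant, we obtain
\begin{equation}\label{L1}
\int_{\bdw}|\CG(\xi,y)|\,d\omega(\xi)\le C\delta(y)^{2-N}\sum_{j\ge0}2^{j(3-N-n)}\,\omega\big(B_{2^{j+2}\delta(y)}(\xi_y)\big)\le C\rho(y).
\end{equation}

For fixed $y$, the function $\Gamma(\cdot-y)-\CG(\cdot,y)$ is an average of Taylor polynomials, so it is harmonic in $\Gw$. It is continuous in $\overline\Gw$. Indeed, since $d(z)\le|x-z|$, the integrand is $O(|x-z|^{3-N})$ for bounded $z$, and it decays at infinity uniformly in $x$ at an integrable rate. Hence $\CG(\cdot,y)-G(\cdot,y)$ is the solution of the Dirichlet problem with data $\CG(\cdot,y)|_{\bdw}$.

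If $u$ is moderate, \eqref{L1} shows that $g=\int_\Gw\CG(\cdot,y)f(u(y))\,dy$ belongs to $L^1(\omega)$. By Fubini's theorem, $\CG[f(u)]-\mathbb G[f(u)]=\mathbb K[g\omega]$. Adding \eqref{moderate} gives the assertion. \qed

\section{The comparison principle in smooth domains}

In this section $\Gw$ is of class $C^\infty$, and we use the notation introduced before Theorem~\ref{C}. We fix a smooth function $\eta$ with $0\le\eta\le1$, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. The comparison principle will follow from a linear statement.

\begin{proposition}\label{linear}
Let $V\in C^1(\Gw)$ satisfy
\begin{equation}\label{V}
V\ge0,\qquad|\nabla V|\le C\delta^{-3},\qquad\limsup_{\delta(x)\to0}\delta(x)^2V(x)<\tfrac92 .
\end{equation}
Let $w$ be a solution of $\Delta w=Vw$ in $\Gw$ such that $\|w\|_\beta<\infty$ for some $\beta<3/4$. If $\Tr w\le0$, then $w\le0$.
\end{proposition}

\subsection{The adjoint problem}

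Fix $F\in C_c^\infty(\Gw)$, $F\ge0$. For $0<\tau<t_1/4$ put $V_\tau=\eta(\delta/\tau)V$. This function vanishes near $\bdw$ and satisfies \eqref{V} uniformly in $\tau$. In what follows, constants do not depend on $\tau$ unless this is stated.

\begin{lemma}\label{adjoint}
There exists $\Phi\in C^2(\overline\Gw)$, smooth near $\bdw$, such that $0\le\Phi\le\lambda^{-1}\sup F$ and
\begin{equation}\label{adj}
-\Delta(\rho\Phi)+V_\tau\,\rho\,(\Phi-\tilde\varphi)=\rho F\quad\text{in }\Gw,\qquad\text{where }\varphi=\Phi|_{\bdw}.
\end{equation}
\end{lemma}

\begin{proof}
Given $\varphi\in C(\bdw)$, let $\zeta$ be the solution of
\[
-\Delta\zeta+V_\tau\zeta=\rho(F+V_\tau\tilde\varphi)\quad\text{in }\Gw,\qquad\zeta=0\quad\text{on }\bdw .
\]
Near $\bdw$ the function $\zeta$ is harmonic, so $\zeta/\rho$ is smooth up to the boundary. Let $S\varphi$ be its boundary value.

We have $(-\Delta+V_\tau)\rho=(\lambda+V_\tau)\rho$. Comparison with multiples of $\rho$ shows that $S$ is a contraction of $C(\bdw)$, with constant $\sup V_\tau/(\lambda+V_\tau)<1$. It preserves the nonnegative functions. Its fixed point $\varphi$ is thus nonnegative and smooth, and $\Phi=\zeta/\rho\ge0$ satisfies \eqref{adj}.

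Put $K=\max\Phi$. The same comparison gives $K\le\sup_\Gw\frac{\sup F+V_\tau K}{\lambda+V_\tau}$. Since $V_\tau$ is bounded, this implies $\lambda K\le\sup F$.
\end{proof}

Dividing \eqref{adj} by $\rho$, we obtain
\begin{equation}\label{adj2}
\Delta\Phi+2\nabla\log\rho\cdot\nabla\Phi=V_\tau(\Phi-\tilde\varphi)+\lambda\Phi-F .
\end{equation}
The right side is $O(\delta^{-2})$. Interior estimates therefore give
\begin{equation}\label{grad}
|\nabla\Phi|\le C/\delta .
\end{equation}
In the collar, $\rho/t$ is smooth and positive. For $t\le t_1/2$, equation \eqref{adj2} takes the form
\begin{equation}\label{collar}
\Phi_{tt}+b\,\Phi_t+A_t\Phi=V_\tau(\Phi-\varphi)+O(1),\qquad b(\sigma,t)=\frac2t+O(1).
\end{equation}
Here $A_t$ is a second order elliptic operator on $\bdw$ with no term of order zero, and its coefficients are smooth up to $t=0$. Since $\Phi$ is smooth near $\bdw$, \eqref{collar} forces $\Phi_t=0$ at $t=0$.

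\subsection{A uniform estimate at the boundary}

\begin{lemma}\label{key}
There exist $t_0>0$ and $C$, independent of $\tau$, such that
\[
|\Phi(\sigma,t)-\varphi(\sigma)|\le Ct^{3/4}\qquad\forall\sigma\in\bdw,\ 0\le t\le t_0 .
\]
\end{lemma}

\begin{proof}
Let $\theta=3/4$. Let $t_0\le\min\{1,t_1/4\}$ be so small that $\delta^2V\le9/2$ for $\delta\le t_0$; it will be decreased below. For $0\le y'\le y\le t_0$ put
\[
Z(\sigma,y,y')=\Phi(\sigma,y)-\Phi(\sigma,y'),\qquad D(y,y')=y^{\theta-2}(y^2-y'^2),
\]
with $D(0,0)=0$. Let $M$ be the least constant such that $|Z|\le MD$. It is finite because $|\Phi_t|\le C_\tau t$. We must bound it independently of $\tau$.

\smallskip
\emph{Step 1. For $0<y\le t_0$,}
\begin{equation}\label{C2}
\|\Phi(\cdot,y)\|_{C^2(\bdw)}\le C(1+M)\,y^{-2},
\end{equation}
\emph{with $C$ independent of $t_0$.}

Let $\sigma,\sigma'\in\bdw$ be at distance $r\le y$, and put $y_1=\sqrt{ry}$. We compare $\varphi$ with $\Phi(\cdot,y_1)$ and use \eqref{grad}. This gives
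\[
|\varphi(\sigma)-\varphi(\sigma')|\le2My_1^\theta+Cr/y_1\le C(1+M)(r/y)^{\theta/2}.
\]
For $r>y$ the last bound holds because $\varphi$ is bounded. Now rescale the ball of radius $y/2$ centered at $(\sigma,y)$ to unit size. By the preceding estimate, \eqref{V} and \eqref{grad}, the right side of \eqref{adj2}, multiplied by $y^2$, has $C^{\theta/2}$ norm at most $C(1+M)$ in the rescaled ball. Schauder's interior estimate gives \eqref{C2}.

\smallskip
\emph{Step 2. An inequality at a maximum point.}

By \eqref{grad} and the bound on $\Phi$, there exists $M_0\ge1$, depending on $t_0$ but not on $\tau$, such that $|Z|\le M_0D$ when $y=t_0$. Suppose that $M>2M_0$ and put $L=M/2$. Then $|Z|-LD$ has a positive maximum $\varepsilon$. It is attained at a point $(\sigma,y,y')$ with $0\le y'<y<t_0$. The form of \eqref{collar} is unchanged when $\Phi$ is replaced by $-\Phi$, so we may assume that $Z=LD+\varepsilon$ at this point. From now on $Z$ and $D$ without arguments denote the values at this point, and we omit $\sigma$.

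Put $v=V_\tau(\sigma,y)$, $v'=V_\tau(\sigma,y')$ and
\[
\CM=(\partial_y-\partial_{y'})^2+b(\sigma,y)\,\partial_y+b(\sigma,y')\,\partial_{y'} .
\]
Subtract \eqref{collar} at $t=y'$ from \eqref{collar} at $t=y$. Since $\partial_y\partial_{y'}Z=0$, we obtain
\[
\CM Z+A_{y'}Z+(A_y-A_{y'})\Phi(\cdot,y)=v\,Z(y,0)-v'Z(y',0)+O(1).
\]
At the maximum point we have $\CM Z\le L\,\CM D$ and $A_{y'}Z\le0$.

These relations remain valid if $y'=0$, provided that $b(\sigma,y')\partial_{y'}$ is read as $2\partial_{y'}^2$. Indeed, $\partial_{y'}Z=\partial_{y'}D=0$ at such a point, so the Hessian of $Z-LD$ is still negative semidefinite.

The coefficients of $A_y-A_{y'}$ are $O(y)$. By \eqref{C2} it follows that
\begin{equation}\label{max1}
v\,Z(y,0)-v'Z(y',0)\le L\,\CM D+CL/y .
\end{equation}
On the other hand, $Z(y,0)=Z+Z(y',0)$, and $|Z|\le LD+\varepsilon$ at all points. Hence
\[
Z(y,0)\ge L\big(D-D(y',0)\big),\qquad Z(y',0)\le L\big(D(y,0)-D\big).
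\]
Inserting these inequalities in \eqref{max1}, we find
\begin{equation}\label{max2}
0\le\CM D+v\big(D(y',0)-D\big)+v'\big(D(y,0)-D\big)+C/y ,
\end{equation}
with $C$ independent of $\tau$ and $t_0$.

\smallskip
\emph{Step 3. Conclusion.}

Put $p=y'/y\in[0,1)$. A direct computation gives
\begin{align*}
\CM D&=y^{\theta-2}\big(\theta(\theta+1)-6-4(2-\theta)p-(2-\theta)(1-\theta)p^2+O(y)\big)\\
&\le y^{\theta-2}\big(-\tfrac{75}{16}-5p+Cy\big).
\end{align*}
Since $vy^2\le9/2$ and $v'y'^2\le9/2$, we also have
\begin{align*}
v\big(D(y',0)-D\big)&=v\,y^\theta(p^\theta+p^2-1)\le\tfrac92\,p\,y^{\theta-2},\\
v'\big(D(y,0)-D\big)&=v'y'^2y^{\theta-2}\le\tfrac92\,y^{\theta-2}.
\end{align*}
Thus \eqref{max2} implies $0\le-\frac3{16}+Ct_0^{1/4}$. This is false if $t_0$ is chosen small enough, independently of $\tau$. For this choice $M\le2M_0$, and the lemma follows by taking $y'=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
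Put $\Psi=\Phi-\tilde\varphi$. For fixed $\tau$ we have $\Psi=O(\delta^2)$ and $\nabla\Psi=O(\delta)$. By interior estimates, $\nabla w=O(\delta^{-\beta-1})$. Green's formula in $\{\delta>t\}$ therefore gives, as $t\to0$,
\[
\int_\Gw w\,\Delta(\rho\Psi)\,dx=\int_\Gw Vw\,\rho\Psi\,dx .
\]
Combining this with \eqref{Tr} and \eqref{adj}, we obtain
\begin{align*}
\langle\Tr w,|\nabla\rho|\varphi\rangle&=-\int_\Gw w\,\Delta(\rho\Phi)\,dx+\int_\Gw Vw\,\rho\Psi\,dx\\
&=\int_\Gw w\rho F\,dx+\int_\Gw(V-V_\tau)\,w\,\rho\Psi\,dx .
\end{align*}
The left side is nonpositive, because $\varphi\ge0$. If $2\tau\le t_0$, Lemma~\ref{key} bounds the absolute value of the last integral by
\[
C\int_0^{2\tau}t^{-2}\,t^{-\beta}\,t\,t^{3/4}\,dt=C'\tau^{3/4-\beta}.
\]
Letting $\tau\to0$ we get $\int_\Gw w\rho F\,dx\le0$. Since $F\ge0$ is arbitrary, $w\le0$.
\end{proof}

\subsection{The range of the trace and the proof of Theorem~\ref{C}}

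Let $P(x,\sigma)$ be the Poisson kernel of $\Gw$ and $\mathbb P[T](x)=\langle T,P(x,\cdot)\rangle$. We use the classical fact that $\|\mathbb P[T]\|_\alpha$ is an equivalent norm on $B^{-\alpha}_{\infty,\infty}(\bdw)$, and that it is finite only on this space.

If $T$ is smooth, Green's formula gives
\begin{equation}\label{TrP}
\Tr\mathbb P[T]=T .
\end{equation}
If $\alpha<1$, then $\delta^{-\alpha}$ is integrable. By mollification and dominated convergence, \eqref{TrP} extends to all $T\in B^{-\alpha}_{\infty,\infty}(\bdw)$.

\begin{lemma}\label{besov}
If $0<\alpha<1$, then $\|\mathbb P[\Tr v]\|_\alpha\le C(\|v\|_\alpha+\|\Delta v\|_{\alpha+2})$.
\end{lemma}

\begin{proof}
Assume that $\|v\|_\alpha+\|\Delta v\|_{\alpha+2}\le1$. It suffices to estimate $\mathbb P[\Tr v](x)$ when $\tau=\delta(x)$ is small. Put $\psi=P(x,\cdot)/|\nabla\rho|$. The standard bounds on the Poisson kernel give $\|\psi\|_{W^{j,1}(\bdw)}\le C\tau^{-j}$ for $j=0,1,2$.

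Write $\rho\tilde\psi=\zeta_1+\zeta_2$, where $\zeta_1=\eta(\delta/\tau)\rho\tilde\psi$. Since $\zeta_1$ has compact support in $\Gw$,
\[
\Big|\int_\Gw v\,\Delta\zeta_1\,dx\Big|=\Big|\int_\Gw\zeta_1\,\Delta v\,dx\Big|\le C\int_\tau^{t_1}t^{-\alpha-1}dt\le C\tau^{-\alpha}.
\]
The function $\zeta_2$ is supported in $\{\delta\le2\tau\}$, and $\int_{\bdw}|\Delta\zeta_2(\sigma,t)|\,d\sigma\le C/\tau$ for every $t$. Hence
\[
\Big|\int_\Gw v\,\Delta\zeta_2\,dx\Big|\le C\tau^{-1}\int_0^{2\tau}t^{-\alpha}dt\le C\tau^{-\alpha}.
\]
The lemma follows from \eqref{Tr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Since $q\ge4$, we have $\alpha\le2/3$.

(a) The function $w=u_1-u_2$ satisfies $\Delta w=Vw$, with
\[
V=q\int_0^1|u_2+rw|^{q-1}\,dr\ge0 .
\]
By \eqref{KO} and interior estimates, $\|w\|_\alpha<\infty$ and $|\nabla V|\le C\delta^{-3}$. Every solution is bounded in absolute value by the maximal solution $U$, and $\delta^2U^{q-1}\to\alpha(\alpha+1)$ uniformly as $\delta\to0$; see \cite{BM}. Therefore
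\[
\limsup_{\delta\to0}\delta^2V\le q\alpha(\alpha+1)=(\alpha+1)(\alpha+2)\le\tfrac{40}9<\tfrac92 .
\]
Proposition~\ref{linear} gives $w\le0$.

(b) Boundedness follows from \eqref{KO} and Lemma~\ref{besov}. Let $\CG$ be the operator of Theorem~\ref{A} and put
\[
\CG_0[F]=\CG[F]-\mathbb P\big[\Tr\CG[F]\big].
\]
By \eqref{growth}, Lemma~\ref{besov} and \eqref{TrP},
\[
-\Delta\CG_0[F]=F,\qquad\Tr\CG_0[F]=0,\qquad\|\CG_0[F]\|_\alpha\le C\|F\|_{\alpha+2}.
\]
On the ball $\{\|v\|_\alpha\le2\varepsilon\}$ of continuous functions we have
\[
\|f(v_1)-f(v_2)\|_{\alpha+2}\le q(2\varepsilon)^{q-1}\|v_1-v_2\|_\alpha .
\]
If $\varepsilon$ is small and $\|\mathbb P[T]\|_\alpha\le\varepsilon$, the map $v\mapsto\mathbb P[T]-\CG_0[f(v)]$ is thus a contraction of this ball. Its fixed point is a solution of \eqref{E} with trace $T$.

(c) Let $u$ be moderate, and write its boundary measure $\mu$ in the normalization $u+\mathbb G[f(u)]=\mathbb P[\mu]$. Testing this identity with $-\Delta(\rho\tilde\psi)$ gives
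\[
\langle\Tr u,|\nabla\rho|\psi\rangle=\int_{\bdw}|\nabla\rho|\,\psi\,d\mu-\int_\Gw f(u)\,\rho\,\tilde\psi\,dx .
\]
Since $f(u)\rho\in L^1(\Gw)$, Fubini's theorem shows that the last term is the integral of $\psi$ against a function in $L^1(\bdw)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} L. Ahlfors and G. Weill, \emph{A uniqueness theorem for Beltrami equations}, Proc. Amer. Math. Soc. 13 (1962), 975--978.
\bibitem{ABG} W. Amrein, A.-M. Berthier and V. Georgescu, \emph{$L^p$-inequalities for the Laplacian and unique continuation}, Ann. Inst. Fourier 31 (1981), 153--168.
\bibitem{AM} A. Ancona and M. Marcus, \emph{Positive solutions of a class of semilinear equations with absorption and Schr\"odinger equations}, J. Math. Pures Appl. 104 (2015), 587--618.
\bibitem{BM} C. Bandle and M. Marcus, \emph{``Large'' solutions of semilinear elliptic equations: existence, uniqueness and asymptotic behaviour}, J. Anal. Math. 58 (1992), 9--24.
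\bibitem{CMV} X.-Y. Chen, H. Matano and L. V\'eron, \emph{Anisotropic singularities of solutions of nonlinear elliptic equations in $\R^2$}, J. Funct. Anal. 83 (1989), 50--97.
\bibitem{Dy} E. B. Dynkin, \emph{Superdiffusions and positive solutions of nonlinear partial differential equations}, Amer. Math. Soc., 2004.
\bibitem{DK} E. B. Dynkin and S. E. Kuznetsov, \emph{Solutions of $Lu=u^\alpha$ dominated by $L$-harmonic functions}, J. Anal. Math. 68 (1996), 15--37.
\bibitem{FST} C. Foias, G. Sell and R. Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations 73 (1988), 309--353.
\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
\bibitem{JK} D. Jerison and C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982), 80--147.
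\bibitem{JNS} D. Johansson, J. Nurminen and M. Salo, \emph{Inverse problems for semilinear elliptic PDE with a general nonlinearity $a(x,u)$}, arXiv:2312.12196.
\bibitem{Ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.
\bibitem{LG} J.-F. Le Gall, \emph{A probabilistic Poisson representation for positive solutions of $\Delta u=u^2$ in a planar domain}, Comm. Pure Appl. Math. 50 (1997), 69--103.
\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.
\bibitem{Ma} M. Marcus, \emph{Complete classification of the positive solutions of $-\Delta u+u^q=0$}, J. Anal. Math. 117 (2012), 187--220.
\bibitem{Ma2} M. Marcus, \emph{Boundary value problems with signed measure data for semilinear Schr\"odinger equations}, arXiv:2305.10370.
\bibitem{MV1} M. Marcus and L. V\'eron, \emph{The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case}, Arch. Rational Mech. Anal. 144 (1998), 201--231.
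\bibitem{MV2} M. Marcus and L. V\'eron, \emph{Removable singularities and boundary traces}, J. Math. Pures Appl. 80 (2001), 879--900.
\bibitem{MV3} M. Marcus and L. V\'eron, \emph{Boundary trace of positive solutions of semilinear elliptic equations in Lipschitz domains: the subcritical case}, Ann. Sc. Norm. Super. Pisa (5) 10 (2011), 913--984.
\bibitem{MV4} M. Marcus and L. V\'eron, \emph{Boundary trace of positive solutions of supercritical semilinear elliptic equations in dihedral domains}, arXiv:1309.7778.
\bibitem{Ms} B. Mselati, \emph{Classification and probabilistic representation of the positive solutions of a semilinear elliptic equation}, Mem. Amer. Math. Soc. 168 (2004).
\bibitem{Ne} Z. Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. 55 (1949), 545--551.
\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.
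\bibitem{Sa} E. Sawyer, \emph{Unique continuation for Schr\"odinger operators in dimension three or less}, Ann. Inst. Fourier 34 (1984), 189--200.
\bibitem{Ve} L. V\'eron, \emph{Singular solutions of some nonlinear elliptic equations}, Nonlinear Anal. 5 (1981), 225--242.
\bibitem{VK} A. L. Vol'berg and S. V. Konyagin, \emph{On measures with the doubling condition}, Math. USSR-Izv. 30 (1988), 629--638.
\end{thebibliography}

\end{document}
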